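# Lossless Fronthaul Reduction in Decentralized Massive MIMO Systems: Optimal Sparse Combining Modules for the WAX Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a decentralized massive MIMO receiver, each panel of $L$ antennas filters its own signals, and a fixed combining module compresses the $M$ filter outputs into $T$ streams for a central processor. With $K$ users, reception can be information-lossless exactly when $T\ge K$ and $T>M(K-L)/K$. This limit is attained by dense random modules, whereas hardware calls for modules made of a few adders. It has been open whether sparse zero-one modules attain the limit, and which fixed modules are lossless.

We construct zero-one modules that attain the limit exactly and connect every filter output to at most two adders. They exist for all $L<K$ once the array is large enough; for $L\le K/2$ it suffices that $M\ge 3L(K+1)$. In large arrays, one adder per output is not enough. We also give a necessary and sufficient rank condition for modules of the form $\tilde{\mathbf A}\otimes\mathbf I_L$, the class on which earlier explicit constructions are based. It shows that this class misses the limit in large arrays whenever $L^2>K$.

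## I. Introduction

Massive MIMO base stations use many more antennas than there are users, which brings large gains in spectral efficiency with simple linear processing [1]. As arrays grow, moving the samples becomes a bottleneck. A centralized receiver needs one input of the central processing unit (CPU) for each antenna. A fully decentralized matched filter needs only one input per user, but then each antenna performs one multiplication per user.

In [2] and [3], Vidal Alegría, Rusek, Edfors and Rodríguez Sánchez studied the architectures between these extremes. Local filters $\mathbf W$ adapt to the channel $\mathbf H$, a module $\mathbf A$ is fixed in hardware, and the CPU applies a matrix $\mathbf X$. No information is lost when $\mathbf H=\mathbf W\mathbf A\mathbf X$, which they called the *WAX decomposition*. A module that allows this for almost every channel is called *valid*. They found the number of CPU inputs needed by a random module, and in [4] it was shown that no module needs fewer.

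These works leave two problems open. The first is to recognize valid modules. Necessary conditions were given in [2] and [3], and sufficient conditions are listed as unresolved in the conclusions of [3]. The second is to attain the optimal number of CPU inputs with a sparse zero-one module. In [2] an example of this kind was checked numerically. In [4] three sparse families of the form $\tilde{\mathbf A}\otimes\mathbf I_L$ were proved valid. They allow some loss relative to the optimum, and a general construction in the same paper was left without a proof of validity. Later work treats unitary local filters [5] and arrays divided into separate hardware units [6].

In this work we solve the second problem for all $L<K$ and all $M$ above an explicit threshold. We solve the first problem for all modules $\tilde{\mathbf A}\otimes\mathbf I_L$, and give a sufficient condition for block triangular modules. Below the threshold we prove only an additive bound on the excess number of CPU inputs. We do not obtain a rank characterization of arbitrary modules.

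The proofs use Edmonds' matroid partition theorem [7]. Turning such a partition into independent generic linear constraints is a known technique of rigidity theory [8], [9]. Deducing generic solvability from one nondegenerate solution is also standard, for instance in interference alignment [10]. The main new step is a way to test a large module on a few panels at a time.

Section II describes the receiver. In Section III-A we recall the known trade-off. Sections III-B and III-C give the validity conditions, and Section III-D presents the new modules. In Section IV we determine their performance and work out an example. Two lemmas are proved in the appendices.

## II. System Model

### A. Channel Model

We consider the uplink from $K$ single-antenna users to a base station with $M=PL$ antennas, grouped into $P$ panels of $L$ antennas. Throughout,

$$1\le L<K\le M,\qquad r=K-L .$$

The received vector is $\mathbf y=\mathbf H\mathbf s+\mathbf v$, where $\mathbf s$ contains the user symbols and $\mathbf v$ is white Gaussian noise. The matrix $\mathbf H\in\mathbb C^{M\times K}$ has a probability density, as in Rayleigh fading. Let $\mathbf H_p$ be its $L\times K$ block at panel $p$, and let $\mathcal H_p$ be the row space of $\mathbf H_p$. Almost surely $\mathcal H_p$ belongs to the Grassmannian $\mathcal G$ of $L$-dimensional subspaces of $\mathbb C^K$, which has dimension $Lr$.

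A property holds for *generic* subspaces if it holds on a nonempty Zariski open subset of the corresponding power of $\mathcal G$. Such a property holds for almost every channel. Powers of $\mathcal G$ and vector spaces are irreducible, so finitely many nonempty Zariski open subsets of any one of them have a common point.

As in [3], we make the following assumptions.

*Receiver Assumptions*

1. The module $\mathbf A\in\mathbb C^{M\times T}$ is chosen before the channel is drawn.
2. The channel is known when the filters are computed, and the resources needed for this are not counted.

### B. Decentralized Reception Protocol

**Reception Protocol**

1. Once per coherence block, the receiver chooses $L\times L$ filters $\mathbf W_1,\dots,\mathbf W_P$ and a matrix $\mathbf X\in\mathbb C^{T\times K}$. Let $\mathbf W=\operatorname{diag}(\mathbf W_1,\dots,\mathbf W_P)$.
2. Panel $p$ multiplies its received samples by $\mathbf W_p^\dagger$.
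3. The module forms the $T$ CPU inputs $\mathbf A^\dagger\mathbf W^\dagger\mathbf y$.
4. The CPU computes $\mathbf X^\dagger\mathbf A^\dagger\mathbf W^\dagger\mathbf y$.

**End of Protocol**

If

$$\mathbf H=\mathbf W\mathbf A\mathbf X, \tag{1}$$

then Step 4 produces the sufficient statistic $\mathbf H^\dagger\mathbf y$. The module is *valid* if (1) is solvable for almost every $\mathbf H$. We apply the same definition to any subset of the panels, keeping the corresponding rows of $\mathbf A$.

Row $j$ of $\mathbf A$, denoted by $\mathbf a_j$, describes one filter output. Let $p(j)$ be its panel, and let $\mathbf A_p$ consist of the $L$ rows of panel $p$. Denote the rows of $\mathbf X$ by $\mathbf x_1,\dots,\mathbf x_T$. When all $\mathbf H_p$ have rank $L$, a matrix $\mathbf X$ extends to a solution of (1) if and only if

$$\text{the row space of }\mathbf A_p\mathbf X\text{ equals }\mathcal H_p\text{ for every }p. \tag{2}$$

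For $\mathcal H=(\mathcal H_1,\dots,\mathcal H_P)$ define the linear map

$$\Phi_{\mathcal H}(\mathbf X)=\big(\mathbf a_j\mathbf X \bmod \mathcal H_{p(j)}\big)_{j=1}^M .$$

Condition (2) says that $\Phi_{\mathcal H}(\mathbf X)=0$ and that every $\mathbf A_p\mathbf X$ has rank $L$.

## III. Valid Combining Modules

### A. The Information-Lossless Trade-Off

Let

$$T^*=\max\{K,\ \lfloor Mr/K\rfloor+1\}.$$

The following result was obtained in [3, Theorem 1] and [4, Theorem 1].

**Theorem 1.** *No module with $T<T^*$ is valid. A module with i.i.d. Gaussian entries and $T\ge T^*$ is valid with probability one.*

We use only the first statement, which has a short explanation. The channel has rank $K$, so $T\ge K$. Moreover, $\mathbf X$ has $TK-1$ parameters up to scaling, and by (2) they must account for the $PLr=Mr$ parameters of $\mathcal H$.

The same count shows that $\Phi_{\mathcal H}$ has a nonzero kernel for every module with $T\ge T^*$. The difficulty is the rank requirement in (2). For a sparse module, all matrices in the kernel may be degenerate at some panel.

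### B. Kronecker Modules

We begin with the modules considered in [4]. For a set $S$ of rows of a matrix, let $\operatorname{rk}(S)$ be the dimension of their span.

**Theorem 2.** *Let $\tilde{\mathbf A}$ be a $P\times\tilde T$ matrix. The module $\mathbf A=\tilde{\mathbf A}\otimes\mathbf I_L$ is valid if and only if*

$$r|S|+L\le K\operatorname{rk}(S) \tag{3}$$

*for every nonempty set $S$ of rows of $\tilde{\mathbf A}$.*

The proof rests on a lemma in which every row has its own subspace.

**Lemma 3.** *Let $\mathbf b_j\in\mathbb C^n$, $j\in J$, be finitely many row vectors, and let $0\le h\le L$ be an integer. Suppose that $r|S|+h\le K\operatorname{rk}(S)$ for every nonempty $S\subseteq J$. Then, for generic $(\mathcal H_j)_{j\in J}\in\mathcal G^J$, the map*

$$\mathbf Z\in\mathbb C^{n\times K}\ \longmapsto\ (\mathbf b_j\mathbf Z\bmod\mathcal H_j)_{j\in J}$$

*is onto. On its kernel, each of the maps $\mathbf Z\mapsto\mathbf b_j\mathbf Z$ has rank at least $h$.*

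This lemma is proved in Appendix A.

*Proof of Theorem 2.* Let $\tilde{\mathbf a}_p$ be the rows of $\tilde{\mathbf A}$. Split $\mathbf X$ into $L\times K$ blocks $\mathbf X_1,\dots,\mathbf X_{\tilde T}$, so that $\mathbf A_p\mathbf X=\sum_i\tilde A_{pi}\mathbf X_i$.

Suppose that (3) holds, and apply Lemma 3 with $h=L$. For generic $\mathcal H$, the space

$$\mathcal Z=\{\mathbf Z:\ \tilde{\mathbf a}_p\mathbf Z\in\mathcal H_p\text{ for all }p\}$$

is mapped onto $\mathcal H_p$ by $\mathbf Z\mapsto\tilde{\mathbf a}_p\mathbf Z$, for every $p$. Hence the tuples $(\mathbf Z_1,\dots,\mathbf Z_L)\in\mathcal Z^L$ for which $\tilde{\mathbf a}_p\mathbf Z_1,\dots,\tilde{\mathbf a}_p\mathbf Z_L$ span $\mathcal H_p$ form a nonempty Zariski open set. Choose a tuple that lies in all $P$ of these sets, and let row $l$ of $\mathbf X_i$ be row $i$ of $\mathbf Z_l$. Then (2) holds.

Conversely, suppose that $\mathbf A$ is valid, and fix a nonempty $S$ and $q\in S$. Validity implies $\tilde{\mathbf a}_q\neq0$. The tuples $(\mathbf A_p\mathbf X)_{p\in S}$ form a vector space of dimension $LK\operatorname{rk}(S)$. Multiplying all $\mathbf X_i$ on the left by one invertible matrix does not change the row spaces of the matrices $\mathbf A_p\mathbf X$. For almost every channel we may therefore normalize a solution so that the first $L$ columns of $\mathbf A_q\mathbf X$ form $\mathbf I_L$.

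The normalized tuples lie in an affine space of dimension $LK\operatorname{rk}(S)-L^2$. Taking row spaces is a holomorphic map from an open subset of this space to $\mathcal G^S$, and its image contains almost every point. Thus

$$LK\operatorname{rk}(S)-L^2\ge|S|Lr,$$

which is (3). ∎

*Remark 1.* Condition (3) can be checked in polynomial time by $P$ runs of the matroid partition algorithm; see Appendix A.

*Remark 2.* The necessary conditions of [2] are that every $\mathbf A_p$ has rank $L$, and that any $R$ rows from different panels have rank greater than $Rr/K$. They are not sufficient, even when $T=T^*$. Take $K=5$, $L=2$, $P=18$, and let $\tilde{\mathbf A}$ be an $18\times11$ Vandermonde matrix with distinct nodes. Both conditions hold and $T=22=T^*$, but (3) fails because $3\cdot18+2>5\cdot11$.

### C. Block Triangular Modules

The next theorem reduces the validity of a large module to the validity of small subarrays. We write $\mathbf A[S,I]$ for the submatrix with rows $S$ and columns $I$.

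**Theorem 4.** *Partition the rows of $\mathbf A$ into $J_1,\dots,J_N$ and its columns into $I_1,\dots,I_N$, and suppose that $\mathbf A[J_t,I_u]=0$ for $u>t$. Assume that, for every $t$:*

1. *the rows in $J_t$ belong to different panels, which form a set $Q_t$;*
2. *$r|S|\le K\operatorname{rank}\mathbf A[S,I_t]$ for every $S\subseteq J_t$;*
3. *the module formed by all rows of the panels in $Q_t$ is valid.*

*Then $\mathbf A$ is valid.*

We first record that one nondegenerate solution is enough.

**Lemma 5.** *Suppose that, for one $\mathcal H^0\in\mathcal G^P$, the map $\Phi_{\mathcal H^0}$ is onto and some $\mathbf X^0$ satisfies (2). Then $\mathbf A$ is valid.*

*Proof.* Use a standard affine chart of $\mathcal G^P$ containing $\mathcal H^0$. In this chart $\Phi_{\mathcal H}$ is a matrix with polynomial entries. Select $Mr$ of its columns that are independent at $\mathcal H^0$, and fix the remaining entries of $\mathbf X$ at their values in $\mathbf X^0$.

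Cramer's rule gives a rational solution $\mathbf X(\mathcal H)$ of $\Phi_{\mathcal H}(\mathbf X)=0$ with $\mathbf X(\mathcal H^0)=\mathbf X^0$. For each $p$, some $L\times L$ minor of $\mathbf A_p\mathbf X(\mathcal H)$ is nonzero at $\mathcal H^0$, and hence for generic $\mathcal H$. Thus (2) is solvable for generic $\mathcal H$. ∎

*Proof of Theorem 4.* The map $\Phi_{\mathcal H}$ is block triangular. Its $t$-th diagonal block is

$$(\mathbf x_i)_{i\in I_t}\ \longmapsto\ \Big(\sum_{i\in I_t}A_{ji}\mathbf x_i\bmod\mathcal H_{p(j)}\Big)_{j\in J_t}.$$

By conditions 1 and 2, and Lemma 3 with $h=0$, this block is onto whenever $(\mathcal H_p)_{p\in Q_t}$ belongs to a certain nonempty Zariski open set $\mathcal U_t\subseteq\mathcal G^{Q_t}$.

Let $\mathcal X_t$ be the set of all $\mathbf X$ for which the matrices $\mathbf A_p\mathbf X$, $p\in Q_t$, have rank $L$ and their row spaces form a point of $\mathcal U_t$. This set is Zariski open in $\mathbb C^{T\times K}$, and it is nonempty by condition 3. So there is a matrix $\mathbf X^0$ that belongs to every $\mathcal X_t$.

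Every panel occurs in some $Q_t$. We may therefore define $\mathcal H_p^0\in\mathcal G$ as the row space of $\mathbf A_p\mathbf X^0$. Then $\mathbf X^0$ satisfies (2) for $\mathcal H^0$. All diagonal blocks of $\Phi_{\mathcal H^0}$ are onto, and hence so is $\Phi_{\mathcal H^0}$. Lemma 5 completes the proof. ∎

### D. Staircase Modules

Our construction has two integer parameters $1\le c<m$, which must satisfy

$$P\ge m-1+\frac{m(m+1)}{c}. \tag{4}$$

In particular, $P>2m$.

**Staircase Construction**

1. Put
$$T=\lfloor Mc/m\rfloor+1,\qquad \sigma=Tm-Mc,\qquad \varphi(j)=\lceil(\sigma+jc)/m\rceil .$$
2. Assign the rows $j=1,\dots,M$ to the panels cyclically, so that $p(j)\equiv j\pmod P$.
3. In row $j$, put a one in columns $\varphi(j-1)$ and $\varphi(j)$. Call the row a *link* if these columns differ, and a *single* if they coincide. Denote the resulting zero-one matrix by $\mathbf E$.
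4. Process the singles $j>P$ in increasing order. Put one more one in row $j$, in the smallest column $\iota(j)$ that satisfies
$$\varphi(j-P+m-1)<\iota(j)<\varphi(j-m) \tag{5}$$
and differs from every $\iota(j')$ already chosen with $j-m<j'<j$. The result is $\mathbf A$.

**End of Construction**

Several properties follow directly.

- Since $1\le\sigma\le m$, we have $\varphi(0)=1$ and $\varphi(M)=T$. Each increment of $\varphi$ is $0$ or $1$.
- Since $\varphi(j+m)=\varphi(j)+c$, any $m$ consecutive rows contain exactly $m-c$ singles.
- Step 4 can always be carried out. By (4), the number of integers in the range (5) is at least $\lfloor(P-2m+1)c/m\rfloor-1\ge m-c$. At most $m-c-1$ of them are excluded.
- Every row of $\mathbf A$ has at most two ones.

**Theorem 6.** *If (4) holds and $c/m\ge r/K$, then the staircase module is valid.*

We will apply Theorem 4 with the following blocks. Let $N=\lceil M/m\rceil$, $j_0=0$, and $j_t=M-(N-t)m$ for $1\le t\le N$. Put

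$$J_t=\{j_{t-1}+1,\dots,j_t\},\qquad I_1=\{1,\dots,\varphi(j_1)\},$$

$$I_t=\{\varphi(j_{t-1})+1,\dots,\varphi(j_t)\},\quad t\ge2 .$$

Thus $J_1$ has at most $m$ rows, and every later block has $m$ rows and $c$ columns. The required rank estimates are as follows.

**Lemma 7.**

*(a) Every nonempty set $S$ of rows of $\mathbf E$ satisfies $c|S|+1\le m\operatorname{rk}(S)$.*

*(b) Every $S\subseteq J_t$ satisfies $c|S|\le m\operatorname{rank}\mathbf E[S,I_t]$.*

This lemma is proved in Appendix B.

*Proof of Theorem 6.* A row $j\in J_t$ of $\mathbf E$ has no ones beyond column $\varphi(j_t)$. If it receives an additional one in Step 4, then $t\ge2$ and

$$\iota(j)<\varphi(j-m)\le\varphi(j_{t-1}).$$

So $\mathbf A$ is block triangular, with diagonal blocks $\mathbf E[J_t,I_t]$. Condition 1 of Theorem 4 holds because $|J_t|\le m<P$. Condition 2 follows from Lemma 7(b) and $r/K\le c/m$.

It remains to check condition 3. Fix $t$, and let $R$ be the set of all rows of the panels in $Q_t$. These panels are cyclically consecutive, so any $j,j'\in R$ satisfy

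$$j'=j+kP+\delta\quad\text{with integers }k\text{ and }|\delta|\le m-1. \tag{6}$$

We claim that, *for every single $j>P$ in $R$, column $\iota(j)$ is used by no other row of $R$.*

Consider first the ones of $\mathbf E$ in a row $j'\in R$. If $k\ge0$ in (6), then $j'\ge j-m+1$, and these ones lie in columns at least $\varphi(j-m)$. If $k<0$, then $j'\le j-P+m-1$, and they lie in columns at most $\varphi(j-P+m-1)$. In both cases (5) shows that they avoid $\iota(j)$.

Next let $P<j<j'$ be two singles in $R$. If $j'-j<m$, then $\iota(j')\ne\iota(j)$ by Step 4. Otherwise (6) gives $j'\ge j+P-m+1$, and

$$\iota(j')>\varphi(j'-P+m-1)\ge\varphi(j)>\iota(j).$$

This proves the claim.

We now solve (2) for the panels in $Q_t$, with generic subspaces $\mathcal H_p$. The solution is built in three stages.

*The first row of each panel.* The rows $j\le P$ in $R$ belong to different panels and coincide with the corresponding rows of $\mathbf E$. By Lemma 7(a), every nonempty set $S$ of these rows satisfies

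$$r|S|\le Kc|S|/m<K\operatorname{rk}(S).$$

Both ends are integers, so Lemma 3 applies with $h=1$. A complex vector space is not a finite union of proper subspaces. Hence there is an $\mathbf X$ for which all these rows give *nonzero* vectors $\mathbf a_j\mathbf X\in\mathcal H_{p(j)}$. They depend only on $\mathbf x_1,\dots,\mathbf x_{\varphi(P)}$.

Extend each of these vectors to a basis of its subspace. This assigns a target vector $\mathbf d_j\in\mathcal H_{p(j)}$ to every remaining row $j\in R$.

*The remaining links.* For the links $j>P$ in $R$, in increasing order, reset

$$\mathbf x_{\varphi(j)}=\mathbf d_j-\mathbf x_{\varphi(j-1)} .$$

Column $\varphi(j)$ lies to the right of all columns used by the rows treated so far, so their values do not change.

*The remaining singles.* For each single $j>P$ in $R$, reset

$$\mathbf x_{\iota(j)}=\mathbf d_j-\mathbf x_{\varphi(j)} .$$

By the claim, this changes no other row of $R$.

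The rows of $\mathbf A_p\mathbf X$ now form a basis of $\mathcal H_p$ for every $p\in Q_t$. Thus condition 3 holds, and Theorem 4 shows that $\mathbf A$ is valid. ∎

*Remark 3.* The proof also gives a way to compute the filters. For almost every channel the diagonal blocks of $\Phi_{\mathcal H}$ are onto, so $\Phi_{\mathcal H}(\mathbf X)=0$ can be solved one block at a time. If the free variables are drawn from a Gaussian distribution, then (2) holds almost surely. One takes $\mathbf W_p=\mathbf H_p(\mathbf A_p\mathbf X)^+$, where $+$ denotes the pseudoinverse. For fixed $K,L,m,c$, the number of arithmetic operations is linear in $M$.

## IV. Performance for a Given Number of Antennas

### A. Number of CPU Inputs with Staircase Modules

Let

$$g=\gcd(K,L),\qquad \kappa=1+\frac{K}{K-L}.$$

Note that $\kappa\le3$ when $L\le K/2$. Choosing $c/m=r/K$ in Theorem 6 gives our main result.

**Theorem 8.** *If*

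$$P\ge\kappa\Big(\frac Kg+1\Big)-2, \tag{7}$$

*then there is a valid zero-one module with exactly $T^*$ columns and at most two ones in each row. In particular, this holds whenever $M\ge\kappa L(K+1)$.*

*Proof.* Take $m=K/g$ and $c=r/g$. The right side of (4) equals $m-1+(m+1)K/r=\kappa(m+1)-2$. Theorem 6 gives a valid module with $T=\lfloor Mr/K\rfloor+1\le T^*$. By Theorem 1, equality holds. ∎

For smaller arrays we approximate $r/K$ by a fraction with a smaller denominator.

**Theorem 9.** *For every $M$ there is a valid zero-one module with at most two ones in each row and $T<T^*+3\kappa L+1$.*

*Proof.* Put $m=\lfloor P/\kappa\rfloor-1$. If $m<1$, then $M<2\kappa L$ and the identity matrix suffices.

Otherwise put $c=\lceil mr/K\rceil$. If $c<m$, the right side of (4) is at most $\kappa(m+1)-2\le P$, and we use the staircase module. If $c=m$, we use the identity matrix. In both cases

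$$T\le \frac{Mc}{m}+1<\frac{Mr}{K}+\frac Mm+1 .$$

Finally, $Mr/K<T^*$, and $P<\kappa(m+2)\le3\kappa m$ gives $M/m<3\kappa L$. ∎

Whether zero-one modules attain $T^*$ exactly for all arrays that violate (7) remains open.

### B. Kronecker Modules and Modules with One Connection per Output

We compare Theorem 8 with two simpler designs.

For Kronecker modules, condition (3) applied to all $P$ rows gives $\tilde T\ge\lceil(rP+L)/K\rceil$. A Vandermonde matrix with distinct nodes and this many columns satisfies (3) for every $S$. Therefore the smallest number of CPU inputs in this class is exactly

$$L\left\lceil\frac{rP+L}{K}\right\rceil\ \ge\ \frac{Mr}{K}+\frac{L^2}{K}. \tag{8}$$

If $L^2>K$, this exceeds $\lfloor Mr/K\rfloor+1$. In that case no Kronecker module matches Theorem 8, even with arbitrary complex entries.

The number of connections per output in Theorem 8 cannot be reduced in large arrays either.

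**Theorem 10.** *A valid module with at most one nonzero entry in each row has $T\ge Mr/(K-1)$. In particular, $T>T^*$ if $M>K(K-1)/r$.*

*Proof.* Every $\mathbf A_p$ has rank $L$. Hence no row is zero, and the rows that use a given column $i$ belong to different panels. If there are $n\ge1$ such rows, then (2) makes $\mathbf x_i$ a nonzero vector in the intersection of $n$ generic subspaces of codimension $r$. This requires $nr\le K-1$. Summing over the columns gives the first statement.

If $M>K(K-1)/r$, then $Mr/(K-1)$ exceeds both $K$ and $Mr/K+1$. ∎

### C. An Example

Let $K=5$, $L=2$ and $M=28$. Then $P=14$, condition (7) holds with equality, and $T^*=17$. The construction uses $m=5$, $c=3$ and $\sigma=1$. The table lists the CPU inputs to which each filter output is added.

| Panel | First output | Second output | Panel | First output | Second output |
|---|---|---|---|---|---|
| 1 | 1 | 9, 10 | 8 | 5 | 13, 14 |
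| 2 | 1, 2 | 5, 10 | 9 | 5, 6 | 9, 14 |
| 3 | 2 | 10, 11 | 10 | 6, 7 | 14, 15 |
| 4 | 2, 3 | 6, 11 | 11 | 7 | 15, 16 |
| 5 | 3, 4 | 11, 12 | 12 | 7, 8 | 11, 16 |
| 6 | 4 | 12, 13 | 13 | 8 | 16, 17 |
| 7 | 4, 5 | 8, 13 | 14 | 8, 9 | 12, 17 |

This module has 50 ones. The equation $\Phi_{\mathcal H}(\mathbf X)=0$ consists of 84 constraints on 85 unknowns, so there is only one spare parameter. By (8), every valid Kronecker module for these dimensions needs at least 18 CPU inputs.

Theorem 8 also covers the dimensions $M=100$, $K=10$, $L=4$, $T=61$, for which a zero-one module was found and checked numerically in [2].

## V. Appendix A

We use the following theorem of Edmonds [7]. A finite family of vectors, with repetitions allowed, can be partitioned into $K$ linearly independent subfamilies (some possibly empty) if and only if every subfamily $F$ satisfies $|F|\le K\operatorname{rk}(F)$. The partition can be found in polynomial time.

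*Proof of Lemma 3.* Denote the map in the lemma by $\Phi$. Fix $q\in J$, and put

$$\Psi(\mathbf Z)=(\Phi(\mathbf Z),\,\mathbf b_q\mathbf Z).$$

Form a family containing $r+h$ copies of $\mathbf b_q$ and $r$ copies of every other $\mathbf b_j$, each labelled by its index. A nonempty subfamily with label set $S$ has at most $r|S|+h\le K\operatorname{rk}(S)$ members. By Edmonds' theorem, the family splits into independent subfamilies $F_1,\dots,F_K$.

Let $C_j$ be the set of $k$ such that label $j$ occurs in $F_k$. A label occurs at most once in each $F_k$. Hence $|C_q|=r+h$, and $|C_j|=r$ for $j\ne q$. Consider the linear forms

$$\mathbf Z\mapsto(\mathbf b_j\mathbf Z)_k,\qquad j\in J,\ k\in C_j .$$

Forms with different $k$ involve different columns of $\mathbf Z$. Forms with the same $k$ are independent because $F_k$ is. So all $r|J|+h$ forms are independent.

For $j\ne q$, let $\mathcal H_j$ consist of the vectors that vanish on the coordinates in $C_j$. Define $\mathcal H_q$ in the same way, using any $r$ elements of $C_q$. For these subspaces,

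$$\operatorname{rank}\Phi=r|J|,\qquad \operatorname{rank}\Psi\ge r|J|+h .$$

Both conditions are Zariski open, so they hold for generic subspaces. The first says that $\Phi$ is onto. The rank of $\mathbf Z\mapsto\mathbf b_q\mathbf Z$ on $\ker\Phi$ equals $\operatorname{rank}\Psi-\operatorname{rank}\Phi\ge h$. Intersecting these open sets over $q\in J$ proves the lemma. ∎

By Edmonds' theorem, the hypothesis of the lemma is equivalent to the existence of the above partition for every $q$. This justifies Remark 1.

## VI. Appendix B

*Proof of Lemma 7.* Call the integers $1,\dots,Tm$ *cells*. Column $i$ contains the $m$ cells $(i-1)m+1,\dots,im$. Row $j$ covers the $c+1$ cells

$$\sigma+(j-1)c,\ \dots,\ \sigma+jc .$$

These lie in columns $\varphi(j-1)$ and $\varphi(j)$, where row $j$ of $\mathbf E$ has its ones. The last $c$ of them are the *own cells* of the row. Own cells of different rows are disjoint. Any $n\ge1$ rows cover at least $cn+1$ cells, namely their own cells and the first cell of the earliest row.

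(a) Since $\varphi$ is nondecreasing, two neighboring columns are joined by exactly one link. Consider the graph whose vertices are the columns used by $S$ and whose edges are the links in $S$. Its components are paths. Group the rows of $S$ by component. Different groups use disjoint columns, so their ranks add.

Take a group of $n$ rows on $k$ columns. Its $k-1$ links are linearly independent. There are two cases.

- If the group has no singles, its rank is $n$, and $cn+1\le mn$ because $c<m$.
- If the group has a single, its rank is $k$. Its rows cover at least $cn+1$ of the $mk$ cells in these columns, so $cn+1\le mk$.

Summing over the groups proves (a).

(b) For $t=1$, the rows in $J_1$ have all their ones in $I_1$, and (a) applies.

Let $t\ge2$. The number

$$\sigma+j_{t-1}c=Tm-(N-t+1)mc$$

is a multiple of $m$, so it is the last cell of column $\varphi(j_{t-1})$. The first row of $J_t$ is therefore a link, and its own cells lie in column $\varphi(j_{t-1})+1$. Restricting to $I_t$ turns this row into a single and leaves the other rows of $J_t$ unchanged.

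Thus the own cells of every restricted row lie in columns where that row has ones. We repeat the argument of (a), counting only own cells. Each group of $n$ rows then has rank at least $cn/m$, and summing over the groups proves (b). ∎

## References

[1] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, vol. 9, pp. 3590–3600, 2010.

[2] J. Vidal Alegría, F. Rusek, J. Rodríguez Sánchez, and O. Edfors, "Trade-offs in quasi-decentralized massive MIMO," arXiv:2003.01961, 2020.

[3] J. Vidal Alegría, F. Rusek, and O. Edfors, "Trade-offs in decentralized multi-antenna architectures: The WAX decomposition," *IEEE Trans. Signal Process.*, vol. 69, 2021; arXiv:2012.00572.

[4] J. Vidal Alegría and F. Rusek, "Trade-offs in decentralized multi-antenna architectures: Sparse combining modules for WAX decomposition," *IEEE Trans. Signal Process.*, vol. 71, 2023; arXiv:2309.04297.

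[5] J. Vidal Alegría and O. Edfors, "Decentralized multi-antenna architectures with unitary constraints," arXiv:2501.06067, 2025.

[6] J. Vidal Alegría, J. Vieira, and O. Edfors, "Trade-offs in decentralized gigantic MIMO with hard-boundary constraints," arXiv:2606.31911, 2026.

[7] J. Edmonds, "Minimum partition of a matroid into independent subsets," *J. Res. Nat. Bur. Standards*, vol. 69B, pp. 67–72, 1965.

[8] L. Lovász and Y. Yemini, "On generic rigidity in the plane," *SIAM J. Algebraic Discrete Methods*, vol. 3, pp. 91–98, 1982.

[9] W. Whiteley, "The union of matroids and the rigidity of frameworks," *SIAM J. Discrete Math.*, vol. 1, pp. 237–255, 1988.

[10] G. Bresler, D. Cartwright, and D. Tse, "Feasibility of interference alignment for the MIMO interference channel," *IEEE Trans. Inf. Theory*, vol. 60, pp. 5573–5586, 2014.
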